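\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\HH{\mathbb H}
\def\OO{\mathbb O}
\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\def\FF{\mathbb F}
\def\fe{{\mathfrak e}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fl{{\mathfrak l}}
\def\fm{{\mathfrak m}}
\def\ft{{\mathfrak t}}
\def\fw{{\mathfrak w}}
\def\fsl{{\mathfrak{sl}}}
\def\a{\alpha}
\def\ot{\otimes}
\def\op{\oplus}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SB}{SB}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{Octonionic models and forms of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manivel showed that the complex Lie algebras $\fe_7$ and $\fe_8$ are graded over the octonions. We determine how far this extends to all their forms, over fields of any characteristic. Every form acquires an octonionic model over an extension of odd degree, provided the Galois group is allowed to act on the Fano plane through an involution. This involution cannot be removed: some forms of $\fe_8$, and some forms of $\fe_7$ with any prescribed nontrivial Tits class, have no octonionic grading over any extension of odd degree. The greatest common divisor of the degrees of the extensions over which Manivel's grading exists divides $6$ for $\fe_7$ and $90$ for $\fe_8$, and both bounds are attained.
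\end{abstract}

\maketitle

\section{Introduction}

The root system $E_n$, for $n=7$ or $8$, contains $n$ mutually orthogonal roots. Starting from the classical configurations of bitangents and tritangent planes, Manivel was led to the corresponding models of the complex Lie algebras,
$$\fe_n=\prod_{i=1}^n\fsl(A_i)\;\op\bigoplus_{(ijkl)\in I}A_i\ot A_j\ot A_k\ot A_l .$$
Here the $A_i$ are two dimensional and $I$ is a set of $7$ or $14$ quadruples. He proved that they are $\OO$-graded: the factors can be distributed over the points of a Fano plane so that the bracket follows the multiplication of the octonion units (\cite{Ma}, Theorems 4 and 9). For these models see also \cite{El,CE}.

Which other forms of $\fe_7$ and $\fe_8$ look like this? Manivel proposed adapting his model to construct forms of $\fe_8$ over arbitrary fields. An $\OO$-graded form of this kind is split by an extension of $2$-power degree, so the best one could hope for is that \emph{every form becomes $\OO$-graded over an extension of odd degree}.

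Our first aim is to show that this holds up to one quadratic extension. We allow the Galois group to move the points of the Fano plane, and call its image in $GL(3,\FF_2)$ the \emph{monodromy} of the model. Then every form of $\fe_7$ or $\fe_8$, in any characteristic, has over some extension of odd degree an octonionic model with monodromy of order at most two (Theorem \ref{exist}).

Our second aim is to show that the quadratic extension is needed. We construct forms of $\fe_7$ and $\fe_8$ which have no $\OO$-grading, of Manivel's type or of any other, over any extension of odd degree (Theorem \ref{rigid}). For $\fe_7$ they exist with any prescribed nontrivial Tits class, and they do not exist when this class is trivial.

Together these results give the optimal bound for the greatest common divisor of the degrees of the extensions over which a form carries Manivel's grading (Theorem \ref{degrees}):
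\smallskip
\begin{center}
\begin{tabular}{lcc}
{\it Forms} & {\it Odd degree always suffices} & {\it Optimal bound}\\
$\fe_7$, trivial Tits class & yes & $3$\\
$\fe_7$ & no & $6$\\
$\fe_8$ & no & $90$
\end{tabular}
\end{center}

\medskip
Two lines of earlier work are close to this paper.

\smallskip\noindent{\bf Algebras with involution.}
The positive answer in the first row of the table is due to Petrov, in characteristic different from two (\cite{Pe}, Theorem 2). He deduced it from a decomposition theorem of Qu\'eguiner-Mathieu and Tignol for involutions of degree twelve \cite{QT}. We include a short proof valid in all characteristics. The second row shows that his hypothesis on the Tits class cannot be dropped, and the third that his theorem has no analogue for $\fe_8$. Our counterexamples have a precedent in type $D_4$: the eight dimensional quadratic forms of \cite{HT,IK}, which are not sums of two forms similar to quaternion norms.

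\smallskip\noindent{\bf Essential dimension.}
Gu, Ofek and Yu recently proved that the adjoint groups $E_7$ and $E_8$ have essential $2$-dimension $27$ and $72$, in characteristic different from two \cite{GOY}. Their lower bounds combine the incompressibility theorem of Karpenko and Merkurjev \cite{KM} with Ofek's method \cite{Of}, which is based on the loop torsors of Gille and Pianzola \cite{GP}. We use the same combination, and for $E_8$ the same subgroup $\mu_2^2$. But a count of parameters does not settle our question: for forms with Manivel's grading, the corresponding lower bounds are already $3\cdot 16-21=27$ and $3\cdot 32-24=72$. We use incompressibility in another way. Over a suitable field it forces \emph{every} pair of nonzero rational vectors, taken in two components of the triality model, to be in general position. An extra grading would supply a pair which is not.

\section{Models over an arbitrary field}

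Let $n=7$ or $8$. A \emph{form} of $\fe_n$ over a field $k$ is the Lie algebra $\fg$ of an adjoint $k$-group $G$ of type $E_n$. By a \emph{grading} of $\fg$ we mean an embedding of a split diagonalizable group into $G$. The homogeneous components are the weight spaces, and the degrees that occur generate the character group. An \emph{$\OO$-grading} is an embedding of $\mu_2^3$, and an \emph{$\HH$-grading} is an embedding of $\mu_2^2$. In characteristic different from two, $G(k)$ is the automorphism group of $\fg$ \cite{St}. We then recover the $\OO$-gradings of \cite{Ma}, apart from the degenerate ones supported on a line of the Fano plane.

An element $x\in\fg$ is \emph{nilpotent} if $\ad x$ is. If $M\subset G$ is of multiplicative type, its centralizer $G^M$ is smooth, with Lie algebra the fixed part of $\fg$. The centralizer of a semisimple element of $\fg$ is also smooth. Its identity component is generated by a maximal torus and the root groups of the roots vanishing on the element (\cite{Bo}, 9.1 and 13.19).

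\subsection*{Frames and null subspaces}
Suppose that $G$ is split. Let $T$ be a split maximal torus, $\ft$ its Lie algebra and $W$ the Weyl group. Let $\Lambda$ be the root lattice, with $(\a,\a)=2$ for the roots, and $\Lambda^\vee$ its dual. We have $\Hom(\mu_2,T)=\Lambda^\vee/2\Lambda^\vee$, and we identify an $r$-dimensional subspace of this space with a subgroup $\mu_2^r$ of $T$.

Let $U$ be the image of $\Lambda$ in $\Lambda^\vee/2\Lambda^\vee$. We recall its geometry (\cite{Bou}, Chapter VI, \S4, Exercises 1 and 3).
\begin{itemize}
\item For $n=7$, $U$ is a six dimensional symplectic space over $\FF_2$. Its $63$ nonzero vectors correspond bijectively to the pairs of opposite roots. We call a subspace \emph{null} if it is totally isotropic.
\item For $n=8$, $U$ is eight dimensional, and the quadratic form $(x,x)/2$ vanishes on $135$ nonzero vectors. We call a subspace \emph{null} if this form vanishes on it.
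\end{itemize}
In both cases $W$ maps onto the isometry group of $U$. By Witt's theorem it is transitive on the null subspaces of a given dimension, and even on their ordered bases.

A \emph{frame} is a set of $n$ mutually orthogonal pairs of roots $\pm\a_1,\ldots,\pm\a_n$. All frames are conjugate under $W$, and $E_8$ has $2025$ of them. The other roots are the $\frac12\sum_{i\in c}\pm\a_i$, where $c$ runs over the set $I$ of quadruples. For $n=7$ we number the roots as in \cite{Ma}, so that
$$I=\{1247,\ 1256,\ 1346,\ 1357,\ 2345,\ 2367,\ 4567\}.$$
Each $\a_i$ defines a subgroup $H_i=SL(A_i)$ of $G$, whose center is the class of $\a_i$ in $U$. Let $H=H_1\cdots H_n$, with Lie algebra $\fh$. Then
$$\fg=\fh\op\fm,\qquad \fm=\bigoplus_{c\in I}A_c,\qquad A_c=\bigotimes_{i\in c}A_i.$$

The sums $\a_i+\a_j$ span a three dimensional null subspace $\Omega\subset U$. The $\a_i$ are the seven nonzero vectors of $\Omega$ when $n=7$, and they form a coset of $\Omega$ when $n=8$. The subgroup $\Omega\simeq\mu_2^3$ defines Manivel's grading. It depends only on $H$, and conversely $H$ is the identity component of $G^\Omega$.

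\medskip\noindent{\it Definition}.
An \emph{octonionic model} of an arbitrary form $\fg$ is a $k$-subgroup of $G$ which is conjugate to $\Omega$ over an algebraic closure. Its \emph{monodromy} is the image of the absolute Galois group of $k$ in the automorphism group $GL(3,\FF_2)$ of its character group. A model with trivial monodromy is called a \emph{standard $\OO$-grading}.

\medskip
By Witt's theorem, any three dimensional null subspace can play the role of $\Omega$ in this definition.

\subsection*{The triality model}
Return to the split case. A two dimensional null subspace $B$ defines an $\HH$-grading
\begin{equation}\label{tri}
\fg=\fl\op V_1\op V_2\op V_3,
\end{equation}
which is the triality model (\cite{LM}; \cite{Ma}, Section 2). Let $L$ be the identity component of $G^B$. It is semisimple, with Lie algebra $\fl$ and center $B$. Denote by $\Delta_1,\Delta_2,\Delta_3$ the eight dimensional representations of $Spin_8$. For $n=8$,
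$$L/B=PGO_8^+\times PGO_8^+,\qquad V_i=\Delta_i\ot\Delta_i'.$$
For $n=7$ we may take $B=\{0,\a_1,\a_2,\a_3\}$, and then
$$L/B=PGO_8^+\times PGL_2^3,\qquad V_i=\Delta_i\ot A_j\ot A_k,\qquad \{i,j,k\}=\{1,2,3\}.$$
The $56$-dimensional representation of the simply connected cover of $G$ branches to
\begin{equation}\label{min}
V=(A_1\ot A_2\ot A_3)\op\bigoplus_{i=1}^3A_i\ot\Delta_i.
\end{equation}
We write $m=\dim V_i$, so $m=32$ for $n=7$ and $m=64$ for $n=8$. The normalizer of $B$ induces all the permutations of $V_1,V_2,V_3$.

\subsection*{A slice}
Now let the field be algebraically closed. Put $J=\{4,5,6,7\}$ if $n=7$ and $J=\{1,\ldots,8\}$ if $n=8$, and let
$$\zeta=\frac12\sum_{i\in J}\a_i.$$
This vector belongs to $\Lambda$. It is a root if $n=7$, and $(\zeta,\zeta)=4$ if $n=8$. Moreover $(\zeta,\a_i)$ equals $1$ for $i\in J$ and $0$ otherwise. So $\zeta$ is a nonzero null vector of $U$. Let $\fg=\fg_+\op\fg_-$ be the grading it defines.

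Let $e_i,f_i$ be Chevalley root vectors for $\pm\a_i$, and $h_i=[e_i,f_i]$. The space $\fw=\fh\cap\fg_-$ consists of the elements
$$v=\sum_{i\in J}(x_ie_i+y_if_i).$$
Choose $\lambda_i$ with $\lambda_i^2=x_iy_i$. The eigenvalues of $\ad v$ on $A_c$ are the sums $\sum_{i\in c\cap J}\pm\lambda_i$. We say that $v$ is \emph{regular} if all the $\lambda_i$ and all these sums are nonzero. Every $c\in I$ meets $J$, so a general element of $\fw$ is regular.

\begin{lemm}\label{slice}
If $v\in\fw$ is regular, the kernel of $\ad v$ is contained in $\fh$. The $G^\zeta$-conjugates of the regular elements contain a dense open subset of $\fg_-$.
\end{lemm}

\proof The operator $\ad v$ preserves $\fh$ and $\fm$ and is invertible on $\fm$. This proves the first claim. It also exchanges $\fg_+$ and $\fg_-$, so $[\fg_+,v]$ contains $\fm\cap\fg_-$, which is a complement to $\fw$ in $\fg_-$. Hence the action map $G^\zeta\times\fw\to\fg_-$ has surjective differential at $(1,v)$. \qed

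\medskip
For $n=8$, such a system of eight orthogonal roots in $\fg_-$ is used in \cite{GG} to study the generic stabilizer of the half-spin representation.

\section{Existence of octonionic models}

\subsection*{The general case}
The slice will produce a frame, or part of one, over the base field. We have little control on its monodromy. So we keep only a two dimensional subspace of its group $\Omega$, and complete it with $\zeta$.

\begin{prop}\label{special}
Let $F$ be an infinite field whose absolute Galois group is a pro-$2$-group. Every form of $\fe_n$ over $F$ has an octonionic model of the shape $\mu_2\times P$, where $P$ is a form of $\mu_2^2$.
\end{prop}

\proof We shall use several times that the Galois group has a fixed point in any finite set of odd cardinality.

Choose a maximal torus of $G$ over $F$. One of its $63$ or $135$ nonzero null vectors is fixed, and gives an embedding of $\mu_2$ into $G$ over $F$. Over $\bar F$ we can choose a frame for which this vector is $\zeta$. Thus $\fg_-$ is defined over $F$, and its $F$-points are dense. By Lemma \ref{slice}, after conjugating the torus and the frame by an element of $G^\zeta(\bar F)$, we may suppose that some regular $v\in\fw$ is defined over $F$.

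We claim that we can arrange for $H_1H_2H_3$ if $n=7$, and for $H$ if $n=8$, to be defined over $F$.

Suppose first that the characteristic is two. Then
$$u=v^{[2]}=\sum_{i\in J}x_iy_ih_i\in\ft$$
is semisimple and defined over $F$. All the roots $\pm\a_i$ vanish on $u$. The roots of $A_c$ take the value $\sum_{i\in c\cap J}\lambda_i^2\ne0$. So $H$ is the connected centralizer of $u$, and it is defined over $F$. For $n=7$ so is $H_1H_2H_3$, being the product of the factors of $H$ centralized by $\zeta$.

Suppose now that the characteristic is not two. For $i\in J$, the centralizer of $x_ie_i+y_if_i$ in $H_i$ is a one dimensional torus, which is inverted by the involution $z=\zeta(-1)$. These tori lie in a maximal torus $S$ of $H$, whose Lie algebra contains $v$. The only roots of $S$ vanishing on $v$ are those of the $H_i$ with $i\notin J$. For $n=7$ it follows that $H_1H_2H_3$ is the derived group of the connected centralizer of $v$, so it is defined over $F$.

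For $n=8$ the connected centralizer is $S$, which is therefore defined over $F$. One of its $2025$ frames is Galois stable and defines an $F$-subgroup $H'$. We have $H'=gHg^{-1}$ for some $g\in G(\bar F)$ normalizing $S$. Since $z$ acts on $S$ as the central element $-1$ of the Weyl group, we can write $gzg^{-1}=s^2z=szs^{-1}$ with $s\in S(\bar F)$. Then $s^{-1}g$ centralizes $\zeta$ and carries $H$ to $H'$. Conjugating our torus and frame by this element proves the claim.

For $n=7$, let $P=\{0,\a_1,\a_2,\a_3\}$ be the center of $H_1H_2H_3$. For $n=8$, the group $\Omega$ is defined over $F$; let $P$ be a Galois stable one among its seven subspaces of dimension two. In both cases $P$ is null and defined over $F$. The values of $(\zeta,\a_i)$ show that $\zeta$ is orthogonal to $P$. They also show that $\zeta$ is not central in $H$, so $\zeta\notin P$. Hence $\zeta$ and $P$ span a null subspace of dimension three. \qed

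\medskip
The Galois group acts on the characters of $P$ through a $2$-subgroup of $GL(2,\FF_2)$, which has order at most two. For an arbitrary field $k$, take for $F$ the fixed field of a Sylow pro-$2$-subgroup of the absolute Galois group. It is infinite, and it is a union of separable extensions of odd degree. The model descends to one of them with the same monodromy, and we have proved:

\begin{theo}\label{exist}
Let $\fg$ be a form of $\fe_7$ or $\fe_8$ over any field $k$. There is a separable extension $k'/k$ of odd degree over which $\fg$ has an octonionic model with monodromy of order at most two. In particular $\fg$ is $\HH$-graded over $k'$, and it has a standard $\OO$-grading over an extension of $k'$ of degree at most two.
\end{theo}

\noindent{\it Remark}. The connected centralizer of the model is of type $nA_1$, so it is described by a quaternion algebra over an \'etale $k'$-algebra of degree $n$. For $n=7$ the monodromy fixes a line of the Fano plane pointwise. We get three quaternion algebras over $k'$ and two over one quadratic \'etale algebra. For $n=8$ the \'etale algebra is split by a Galois extension of degree dividing $16$.

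\subsection*{Trivial Tits class}
The \emph{Tits class} of a form of $\fe_7$ is the Brauer class of the corresponding twist of $\End(V)$. It vanishes exactly when the representation $V$ is defined over the base field. In characteristic different from two the next statement is Petrov's theorem \cite{Pe}.

\begin{prop}\label{petrov}
A form of $\fe_7$ with trivial Tits class has a standard $\OO$-grading over a separable extension of odd degree.
\end{prop}

\proof We work over the field $F$ above. The vector $\zeta$ and a Galois fixed nonzero vector of $P$ span a null subspace $B$, which is a split $\mu_2^2$ over $F$. We use the notation of (\ref{tri}) and (\ref{min}) for this subgroup. The three factors of type $A_1$ of $L$ are defined over $F$, since their centers are the three copies of $\mu_2$ in $B$. The summands of (\ref{min}) are the weight spaces of these centers, so they are also defined over $F$.

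Take a general $F$-point of $(A_1\ot\Delta_1)\op(A_2\ot\Delta_2)$, and consider its stabilizer in the factor of type $Spin_8$. Over $\bar F$ this is the stabilizer of two general vectors of $\Delta_1$ and two general vectors of $\Delta_2$. The first two have stabilizer $Spin_6=SL_4$, which acts on $\Delta_2$ as the sum of the natural representation and its dual. The last two then amount to two vectors and two covectors with an invertible pairing matrix. Their stabilizer in $SL_4$ is, as a group scheme, the subgroup $SL_2$ attached to a root $\a$.

The center of this stabilizer is a copy of $\mu_2$ defined over $F$. The root $\a$ is orthogonal to $\a_1,\a_2,\a_3$, so its class in $U$ is orthogonal to $B$ and does not belong to $B$. Hence $B\times\mu_2$ is a standard $\OO$-grading. \qed

\section{Forms without octonionic gradings}

We first construct an $\HH$-graded form whose grading cannot be refined to an $\OO$-grading. A loop construction will then exclude all the other $\OO$-gradings as well.

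\subsection*{Pairs in general position}
Consider the triality model (\ref{tri}) over an algebraically closed field. For $i\ne j$, call a pair $(v_i,v_j)\in V_i\times V_j$ \emph{good} if
\begin{enumerate}
\item[(a)] $v_i$ is not nilpotent;
\item[(b)] no nonzero nilpotent element of $\fl$ commutes with both $v_i$ and $v_j$;
\item[(c)] every homomorphism $\phi:\mu_2\to G^B$ for which $v_i$ and $v_j$ are weight vectors has its image in $B$.
\end{enumerate}

\begin{lemm}\label{good}
A general pair is good.
\end{lemm}

\proof We may suppose that $(i,j)=(1,2)$, and choose $B$ and the numbering of the components as we like. Let $B$ be spanned by $\zeta$ and $a$, where $a=\a_1$ if $n=7$ and $a=\a_1+\a_2$ if $n=8$. Let $V_1$ be odd for $\zeta$ and even for $a$, and let $V_2$ be even for $\zeta$ and odd for $a$. Then $V_1$ contains $\fw$, so (a) holds for a general $v_1$.

\smallskip
Condition (b) is open, because the nilpotent elements of $\fl$ form a closed cone. So we need only one pair satisfying it. Let $v_1\in\fw$ be regular. By Lemma \ref{slice}, a nilpotent $x\in\fl$ commuting with $v_1$ belongs to
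$$\fh\cap\fg_+=\ft\op\bigoplus_{i\notin J}\langle e_i,f_i\rangle.$$
Since $G$ is adjoint, $\ft$ has no nonzero nilpotent element. This settles the case $n=8$.

For $n=7$, the space $\fh\cap\fg_+$ is the Lie algebra of the Levi subgroup $R=TH_1H_2H_3$. The component $V_2$ is the $\zeta$-even half of $A_{1247}\op A_{1256}\op A_{1346}\op A_{1357}$. As an $R$-module it is therefore of the form
$$V_2=\bigoplus_{r=1}^4(N\ot\chi_r)\op\bigoplus_{r=1}^4(N'\ot\chi'_r),$$
where $N$ and $N'$ extend $A_1\ot A_2$ and $A_1\ot A_3$, and the $\chi_r,\chi'_r$ are characters of $R$. Choose $v_2$ so that its components form a basis of $N$ and a basis of $N'$. The differential of a character vanishes on the nilpotent element $x$. So if $x$ kills $v_2$, it kills $N$ and $N'$, hence all of $V_2$. The six vectors $e_i,f_i$ with $i\le3$ act nontrivially on $V_2$, and they shift the weights by distinct nonzero amounts. It follows that $x\in\ft$, so $x=0$.

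\smallskip
Now suppose that a pair violates (c) for some $\phi$. Multiplying $\phi$ by an element of $\Hom(\mu_2,B)$, we may suppose that it fixes $v_1$ and $v_2$. Let $d_0,d_1,d_2,d_3$ be the dimensions of the $\phi$-odd parts of $\fl,V_1,V_2,V_3$. The $G^B$-conjugacy class of $\phi$ has dimension $d_0$, and the pairs fixed by $\phi$ form a subspace of codimension $d_1+d_2$. By the rigidity of diagonalizable groups there are finitely many such classes. So it is enough to prove that $d_0<d_1+d_2$.

Let $b_i$ be the nonzero vector of $B$ for which $V_i$ is even. Let $t_0,t_1,t_2,t_3$ be the dimensions of the odd parts of $\fg$ for $\phi,\phi b_1,\phi b_2,\phi b_3$. For $\{i,j,k\}=\{1,2,3\}$ we have
$$t_0=d_0+d_1+d_2+d_3,\qquad t_i=d_0+d_i+(m-d_j)+(m-d_k),$$
and therefore
$$4(d_1+d_2-d_0)=10m+t_0-t_1-t_2-3t_3.$$
None of the four homomorphisms is trivial. Each is conjugate into $T$, so its even part can be read off from the affine Dynkin diagram.

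For $n=8$ the even part is of type $E_7+A_1$ or $D_8$, and the odd part has dimension $112$ or $128$. The right hand side is at least $640+112-5\cdot128>0$. For $n=7$ the even part has root system $E_6$, $D_6+A_1$ or $A_7$, and the odd part has dimension $54$, $64$ or $70$. The right hand side is at least $320+54-5\cdot70>0$. \qed

\medskip
The closure of the set of pairs that are not good is thus a proper closed subset $Z_{ij}$ of $\PP V_i\times\PP V_j$. It is stable under $L/B$ and defined over the prime field.

\subsection*{Severi--Brauer varieties}
Fix a field $k$. If $n=7$, fix also a central division $k$-algebra $D$ whose Brauer class $\delta$ has order two, and let $d\ge2$ be its index.

Let $M\subset GL_N$ be a smooth $k$-group. The \emph{generic $M$-torsor} is the generic fiber of $GL_N\to GL_N/M$. Every $M$-torsor over an infinite field containing $k$ is a fiber of this map, over a point which can be chosen in any given dense open subset (\cite{Se}, \S5).

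Let $L$ be split over $k$. Let $\xi$ be the $L/B$-torsor which is the product of independent generic torsors of the simple factors, and let $F_0$ be its base field. Twisting $\End(V_i)$ by $\xi$, we get central simple $F_0$-algebras $D_1,D_2,D_3$ of degree $m$. Their classes are the images, under the three nontrivial characters of $B$, of the obstruction in $H^2(F_0,B)$ to lifting $\xi$ to $L$. (We use flat cohomology.) In particular these classes are killed by two and their sum is zero. For $n=7$ the three factors $PGL_2$ give quaternion algebras $Q_1,Q_2,Q_3$, and we let $D_0=Q_1\ot Q_2\ot Q_3\ot D$.

\begin{lemm}\label{index}
For $i=1,2,3$ the algebra $D_i$ has index $m$. If $n=7$, then $D_0$ has index $8d$ and $D_0\ot D_i$ has index $16d$.
\end{lemm}

\proof The index of an Azumaya algebra at any point of a smooth irreducible variety divides its index at the generic point. In particular, passing to the function field of $GL_N/M$, which has a rational point, changes no index.

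Let $C$ be a central simple algebra over a field $E$. We claim that tensoring $C$ with the quaternion algebra of the generic $PGL_2$-torsor multiplies its index by $2$, and that tensoring $C$ with the twist of $\End(\Delta_i)$ by the generic $PGO_8^+$-torsor multiplies its index by $8$. These factors are clearly upper bounds. So it suffices to attain them with one torsor, over some extension of $E$.

Let $E'/E(x)$ be a separable quadratic extension with $E'$ purely transcendental over $E$. Let $Q$ be the cyclic algebra $(E'/E(x),y)$ over $E(x,y)$. The usual $y$-adic argument gives $\ind(C\ot Q)=2\ind(C_{E'})=2\ind C$. This is the first claim.

For the second we repeat this construction three times. By triality, we only have to see that a tensor product of three quaternion algebras is the twist of $\End(\Delta_1)$ by a $PGO_8^+$-torsor. Write the quadratic space $\Delta_1$ as the tensor product of two symplectic planes and a hyperbolic quadratic plane. This gives a homomorphism $PGL_2\times PGL_2\times PGO_2\to PGO_8$. Its image lies in $PGO_8^+$, since a reflection of the plane induces an isometry $g$ for which $g-1$ has even rank, namely four. Finally $PGO_2$ is the normalizer of a maximal torus in $PGL_2$, so every quaternion algebra comes from a $PGO_2$-torsor.

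The lemma follows by applying the claims to one simple factor after another. For the last assertion, note that $D_0\ot D_i$ is Brauer equivalent to the product of $Q_i\ot D$ with the twist of $\End(\Delta_i)$. \qed

\medskip
We now apply the following theorem of Karpenko and Merkurjev (\cite{KM}, Theorem 2.1), which holds over any field. \emph{Let $\mathcal D\subset\Br(F_0)$ be a finite subgroup of exponent two. Choose a basis of $\mathcal D$ for which the sum of the indices is minimal, and let $X$ be the product of the Severi--Brauer varieties of the corresponding division algebras. Then the canonical $2$-dimension of $X$ is $\dim X$. That is, no proper closed subvariety of $X$ has a point over an extension of odd degree of $F_0(X)$.}

For $n=8$ we take the group with basis $[D_1],[D_2]$. Its three nonzero elements have the same index, so this basis is minimal. For $n=7$ we take the group with basis $[D_0],[D_1],[D_2]$. The indices of its nonzero elements are
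$$8d;\qquad 32,\ 32,\ 32;\qquad 16d,\ 16d,\ 16d.$$
Since $d\ge2$, all of them except possibly the first are at least $32$. Every basis contains an element outside the span of $[D_1],[D_2]$, and such an element has index at least $8d$. The sum of the indices of a basis is thus at least $8d+64$, and our basis is again minimal. This is the only place where we use that $\delta\neq0$.

In both cases
$$X=\SB(D_1)\times\SB(D_2)\times Y,$$
where $Y=\SB(D_0)$ if $n=7$ and $Y$ is a point if $n=8$. Let $F$ be a maximal prime-to-$2$ extension of $F_0(X)$. It is a union of extensions of odd degree, and it has no proper extension of odd degree.

The algebras $D_i$ split over $F$, so $\xi_F$ lifts to an $L$-torsor. From now on $G$ and $\fg$ denote the twists of the split group and Lie algebra by this torsor. Since $B$ is central in $L$, we still have $B=\mu_2^2\subset G$ and a grading (\ref{tri}) over $F$. Here $\PP V_i=\SB(D_i)_F$.

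\begin{prop}\label{fine}
For $i\ne j$ in $\{1,2,3\}$, every $F$-point of the $F_0$-variety $\SB(D_i)\times\SB(D_j)$ lies over its generic point. Consequently:
\begin{enumerate}
\item none of the $F$-vector spaces $\fl,V_1,V_2,V_3$ contains a nonzero nilpotent element;
\item every homomorphism $\mu_2\to G^B$ defined over $F$ has its image in $B$.
\end{enumerate}
\end{prop}

\proof Complete the given point to an $F$-point of $X'=\SB(D_i)\times\SB(D_j)\times Y$. Let $E\subset F$ be the residue field of its image in $X'$. Then $E$ splits $\mathcal D$, so $X$ has an $E$-point. As $E$ is finitely generated over $F_0$, it lies in an extension of odd degree of $F_0(X)$. By the theorem just quoted, this $E$-point lies over the generic point of $X$. Hence $E$ has transcendence degree at least $\dim X=\dim X'$ over $F_0$, which proves the first claim.

In particular the twist of $Z_{ij}$ by $\xi$ has no $F$-point. In other words, \emph{every pair of nonzero $F$-rational vectors of $V_i$ and $V_j$ is good}. By (a), $V_i$ has no nonzero nilpotent element. A nilpotent element of $\fl$ kills a nonzero rational vector in $V_1$ and one in $V_2$, so it vanishes by (b). A homomorphism $\mu_2\to G^B$ has a nonzero rational weight vector in $V_1$ and one in $V_2$, so its image is in $B$ by (c). \qed

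\subsection*{A loop algebra}
Let $K=F((s))((t))$, and twist $G_K$ by the $B$-torsor defined by $s$ and $t$. We get a $K$-group $\tilde G$ with Lie algebra
$$\tilde\fg=\fl_K\op\sqrt{s}\,(V_1)_K\op\sqrt{t}\,(V_2)_K\op\sqrt{st}\,(V_3)_K\;\subset\;\fg\ot_FK(\sqrt s,\sqrt t).$$
This is still a twist of the split form by an $L$-torsor lifting $\xi_K$. For $n=7$, the first summand of (\ref{min}) shows that its Tits class is that of $Q_1\ot Q_2\ot Q_3$. This class equals $\delta_K$, because $F$ splits $D_0$.

Let $K'/K$ be an extension of odd degree, and let $K''=K'(\sqrt s,\sqrt t)$. The field $K$ is henselian for its natural valuation $\nu$, with value group $\ZZ^2$ and residue field $F$. We extend $\nu$ to an algebraic closure. By Ostrowski's theorem, the ramification index and the residue degree of $K'/K$ are odd. So $K'$ has residue field $F$, and the valuations of $1,\sqrt s,\sqrt t,\sqrt{st}$ are distinct modulo $\nu(K'^*)$. It follows that $K''$ also has residue field $F$.

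Over $K''$ we identify $\tilde G$ with $G$. For a nonzero $x\in\fg\ot_FK''$, let $\nu(x)$ be the least valuation of its coordinates in a basis of $\fg$. Dividing $x$ by a scalar of valuation $\nu(x)$ and reducing, we get the \emph{leading term} of $x$. It is a nonzero element of $\fg$, defined up to a scalar.

\begin{lemm}\label{norm}
Let $x\in\tilde\fg_{K'}$ be nonzero. Its leading term lies in one of $\fl,V_1,V_2,V_3$, which is determined by the class of $\nu(x)$ modulo $\nu(K'^*)$. Moreover $\nu(x)$ is the least valuation of an eigenvalue of $\ad x$. In particular $x$ is not nilpotent.
\end{lemm}

\proof The nonzero components of $x$ have valuations in distinct classes modulo $\nu(K'^*)$, so only one of them contributes to the leading term. By Proposition \ref{fine} this term is not nilpotent. So if $\nu(c)=\nu(x)$, the operator $\ad(x/c)$ has an integral matrix whose reduction is not nilpotent. Its eigenvalues are integral, and one of them is a unit. \qed

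\medskip
The valuation on $\tilde\fg_{K'}$ is thus intrinsic, and gradings can be reduced to the residue field.

\begin{theo}\label{rigid}
Let $k$ be any field.
\begin{enumerate}
\item There is a form of $\fe_8$, over an extension $K$ of $k$, which has no $\OO$-grading over any extension of odd degree of $K$.
\item For every $\delta\in\Br(k)$ of order two, there is a form of $\fe_7$ over an extension $K$ of $k$ with the same property, whose Tits class is $\delta_K$.
\end{enumerate}
\end{theo}

\proof We show that $\tilde\fg$ has this property. Suppose that $\mu_2^3$ embeds into $\tilde G_{K'}$, with $K'/K$ of odd degree. We shall deduce eight distinct homomorphisms $\mu_2\to G^B$ over $F$, whereas Proposition \ref{fine} allows only four.

Suppose that the characteristic is not two, and let $g\in\tilde G(K')$. By Lemma \ref{norm}, $g$ preserves $\nu$ on $\tilde\fg_{K'}$. If $e\in\fg$ is nonzero and homogeneous, then $\sigma e\in\tilde\fg$ for some $\sigma\in\{1,\sqrt s,\sqrt t,\sqrt{st}\}$, and $\nu(g(\sigma e))=\nu(\sigma)$. Hence $\nu(ge)=0$, and the leading term of $ge$ lies in the same component as $e$. The same applies to $g^{-1}$. As $G$ is closed in $GL(\fg)$, it follows that $g$ is a point of $G$ over the valuation ring of $K''$. Its reduction preserves the grading, so it belongs to $G^B(F)$.

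If $g$ is an involution, then $(1-g)/2$ is a nonzero idempotent matrix over a local ring, so its reduction is nonzero. Reduction is therefore injective on $\mu_2^3(K')$, and we get eight homomorphisms.

Suppose that the characteristic is two. Homomorphisms from $\mu_2$ to a group then correspond to the elements $x$ of its Lie algebra such that $x^{[2]}=x$. Our embedding gives a three dimensional $\FF_2$-vector space of such elements in $\tilde\fg_{K'}$. If $x$ is a nonzero one, $\ad x$ is a nonzero idempotent. By Lemma \ref{norm} we have $\nu(x)=0$, and the reduction $\bar x$ is a nonzero element of $\fl$. It satisfies $\bar x^{[2]}=\bar x$. Reduction is additive, hence injective on our $\FF_2$-vector space, and again we get eight homomorphisms. \qed

\medskip\noindent{\it Remark}. The involutions of $GL(3,\FF_2)$ are all conjugate, and monodromy of odd order is killed by an extension of odd degree. So Theorems \ref{exist} and \ref{rigid} determine the groups of symmetries of the Fano plane that suffice for all forms. Given $\Gamma\subset GL(3,\FF_2)$, every form of $\fe_n$ acquires in odd degree a model with monodromy conjugate into $\Gamma$ if and only if $\Gamma$ has even order.

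\section{Degrees and other gradings}

\noindent{\it First application}.
For a form $\fg$ of $\fe_n$, let $o(\fg)$ be the greatest common divisor of the degrees of the finite extensions over which $\fg$ has a standard $\OO$-grading. Define $s(\fg)$ in the same way from the splitting fields.

By a theorem of Grothendieck (see \cite{To1}, Theorem 1.1), the greatest common divisor of the degrees of the splitting fields of a torsor under a split semisimple group divides the torsion index of the group, with equality for the generic torsor. The odd part of the torsion index is $3$ for $E_7$, simply connected or adjoint, and $45$ for $E_8$ \cite{Ti,To2}.

\begin{theo}\label{degrees}
For every form $\fg$ of $\fe_7$ or $\fe_8$ over any field, $o(\fg)$ equals the odd part of $s(\fg)$ or twice this odd part. It divides
\begin{enumerate}
\item $3$, for the forms of $\fe_7$ with trivial Tits class;
\item $6$, for all the forms of $\fe_7$;
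\item $90$, for all the forms of $\fe_8$.
\end{enumerate}
Over any base field, these values are attained by the forms attached to the generic torsors of simply connected $E_7$, adjoint $E_7$ and $E_8$, respectively.
\end{theo}

\proof A split form has a standard $\OO$-grading, so $o(\fg)$ divides $s(\fg)$.

Conversely, suppose that a form has a standard $\OO$-grading $\Omega$, and let $H$ be its connected centralizer. The Galois group fixes the seven factors of $H$ if $n=7$. If $n=8$ it permutes the eight factors by translations, since they are indexed by a coset of $\Omega$. So all the factors are defined over an extension of degree dividing $8$, and each is then split by an extension of degree at most two. As $H$ has rank $n$, the form is split by an extension of $2$-power degree. Hence $o(\fg)$ and $s(\fg)$ have the same odd part.

By Theorem \ref{exist}, $o(\fg)$ is not divisible by $4$. By Proposition \ref{petrov} it is odd in case (1). It remains to see that it is even for the generic torsors in cases (2) and (3).

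Suppose not. Then $\mu_2^3$ embeds into the generic twisted group over an extension of odd degree. This embedding spreads out over a finite flat cover, of odd degree, of a dense open subset of the base of the generic torsor. Take a form over a field $K$ as in Theorem \ref{rigid}; for $n=7$, first enlarge $k$ so that its Brauer group has an element of order two. This form is the fiber at a $K$-point of our open subset. The cover has a point of odd degree above it, over which the form is $\OO$-graded. This is a contradiction. \qed

\medskip\noindent{\it Second application}.
Theorem \ref{exist} provides a grading with four components in odd degree. No choice of the grading group does better.

\begin{prop}
Suppose that the characteristic is not two, and let $K'/K$ have odd degree. Then every grading of $\tilde\fg_{K'}$ has grading group $(\ZZ/2)^r$ with $r\le2$.
\end{prop}

\proof By Theorem \ref{rigid}, we only need to exclude subgroups $\mu_\ell$, for $\ell$ an odd prime, and $\mu_4$.

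A subgroup $\mu_\ell$ lies in a maximal torus over an algebraic closure. It therefore lies in every maximal torus of its connected centralizer, and in particular in one defined over $K'$. After an extension of odd degree, the Galois group acts on the cocharacter lattice of this torus through a $2$-group. It fixes a nonzero vector modulo $\ell$, hence by averaging a nonzero cocharacter. The Lie algebra then has nonzero nilpotent elements, contrary to Lemma \ref{norm}.

Given a subgroup $\mu_4$, choose a nonzero weight vector $x$ of odd weight. The involution in $\mu_4$ sends $x$ to $-x$. As in the proof of Theorem \ref{rigid}, it reduces to an element of $B$. So the leading term of $x$ lies in some $V_i$. The spectrum of $\ad x$, with multiplicities, is invariant under multiplication by $\sqrt{-1}$, and the same holds for the leading term.

In the split model this condition defines an $L$-stable closed subset of $\PP V_i$ over the prime field. It is proper, since for a general $v\in\fw$ and $j\in J$, the number $2\lambda_j$ is an eigenvalue of $\ad v$ while $2\sqrt{-1}\,\lambda_j$ is not. By Proposition \ref{fine} its twist has no $F$-point, a contradiction. \qed

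\medskip\noindent{\it Remark}. For $\fe_8$ one may further require the eight quaternion algebras to be defined separately. The proof of Theorem \ref{degrees} shows that the corresponding greatest common divisor divides $720$. We have not determined whether this bound is attained.

\end{document}
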